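# The size of universal families of curves on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of simple closed curves on a closed orientable surface of genus $g$ is *universal* if it contains a pants decomposition of every topological type. We prove that the smallest universal family has size $\exp\big(g^{\Theta(1/\log\log g)}\big)$. The best previous bounds were $\Omega(g^2/\log^2 g)$ and $2^{O(\sqrt{g\log g})}$. In particular, the minimal size grows faster than every polynomial, and slower than $\exp(g^\delta)$ for every $\delta>0$.

## 1. Introduction

The closed orientable surface $\Sigma_g$ of genus $g\ge2$ has infinitely many pants decompositions, which fall into finitely many types under homeomorphisms. One curve can be used in decompositions of many types, so one may ask how few curves suffice to build them all. Call a family of simple closed curves *universal* if it contains a pants decomposition of each type, and let $N(g)$ be the minimal size of such a family.

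Fuladi, de Mesmay and Parlier [FMP23] introduced this quantity and proved that $\Omega(g^{4/3-\delta})\le N(g)\le 3^{2g-1}$ for every $\delta>0$. They posed the gap as their main open problem. Bin, Fuladi, de Mesmay and Tinarrage [BFMT26, Proposition 6] narrowed it to
$$\Omega(g^2/\log^2g)\le N(g)\le 2^{O(\sqrt{g\log g})},$$
and asked whether $N(g)$ is superpolynomial [BFMT26, Question 4]. We answer this question and determine $\log\log N(g)$ up to a constant factor.

**Theorem 1.1.** *There are constants $c,C>0$ such that, for all sufficiently large $g$,*
$$\exp\big(g^{\,c/\log\log g}\big)\ \le\ N(g)\ \le\ \exp\big(g^{\,C/\log\log g}\big).$$

The proofs do not give matching values of $c$ and $C$.

Both earlier constructions fix $g$ curves that cut the surface into a sphere with holes, and use these curves in every decomposition. Any family of this kind has size $2^{\Omega(\sqrt g)}$ [BFMT26, Proposition 7], so by Theorem 1.1 it is far from optimal.

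**Motivations.** Hubard, Kaluža, de Mesmay and Tancer [HKMT17] asked whether $\Sigma_g$ has a metric in which every embeddable graph can be drawn with shortest paths. It was observed in [FMP23] that a superpolynomial lower bound on $N(g)$ would rule this out. The negative answer was obtained in [BFMT26] without such a bound, by showing that the curves of a universal family cannot have bounded pairwise intersection numbers. Theorem 1.1 completes the original approach.

**Methods and related work.** For the upper bound, we bring each pants decomposition to a standard surface by sliding handles, in such a way that each pair of pants is affected by few of the slides. The main ingredient is a routing network built from lamplighter graphs. Its analysis is inspired by the use of inverted orbits in the growth of groups [BE12]. We also use standard ideas from graph algorithms: two-phase routing [Val82], path selection by random walks [BFU99], expander decompositions [KVV04] and tree clustering [Fre85].

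The lower bound starts from the entropy argument of [BFMT26]. In a small universal family, it finds many decompositions that form few crossing *pairs* with a fixed one. When the number of crossing *points* is small, one can count types using coordinates, as in [BFMT26, Proposition 10]; see also [GPY11]. We give a count that needs no bound on the number of crossing points. It relies on random sampling in the style of Clarkson and Shor [CS89].

**Structure.** Section 2 collects the tools. The upper bound is proved in Section 3 and the lower bound in Section 4.

## 2. Preliminaries and notations

Throughout, $g$ is sufficiently large, implied constants are absolute, and $[k]=\{1,\dots,k\}$. Graphs may have loops and multiple edges. Types of pants decompositions correspond, through their dual graphs, to connected trivalent graphs on $2g-2$ vertices. There are at least $e^{-O(g)}g^g$ of them [Bol82].

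Besides the inequalities of Chernoff, Hoeffding and Doob, we use the following two results.

* **Local lemma** [AS16]. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then with positive probability none of the events occurs.
* **Mixing** [SJ89]. Let $R$ be a symmetric stochastic matrix on $\nu$ states, with diagonal entries at least $1/2$. If $\sum_{u\in U,v\notin U}R(u,v)\ge\varphi|U|$ whenever $|U|\le\nu/2$, then $|R^t(u,v)-1/\nu|\le(1-\varphi^2/2)^t$.

The *volume* of a set of vertices is the sum of their degrees. Put $\Phi=1/(4\log_2(6g))$. An *expander* is a connected graph in which every cut has at least $\Phi$ times as many edges as the smaller of the volumes of its two sides.

**Lemma 2.1.** *The edges of a loopless graph with at most $3g$ edges can be partitioned into expanders of diameter $O(\log^2g)$, with each vertex belonging to $O(\log g)$ of them.*

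*Proof.* As long as some component has a cut violating the definition, delete the edges of this cut and charge $\Phi$ to each half-edge on the side of smaller volume. A half-edge is charged at most $\log_2(6g)$ times, so at most half of the edges are deleted. The others form vertex-disjoint expanders. Repeating this on the deleted edges exhausts the graph in $O(\log g)$ rounds.

In an expander, the volume of a ball grows by a factor of at least $1+\Phi$ at each step until it exceeds half of the total. This bounds the diameter. ∎

## 3. Upper bound

In this section $\varepsilon=1/\log\log g$, and a quantity is *small* if it is at most $g^{O(\varepsilon)}$.

### 3.1. Homeomorphisms with short local descriptions

For all $h,k\ge0$, fix a *model* $S_{h,k}$. This is an oriented surface of genus $h$ with $k$ numbered boundary circles, each parametrized by $\mathbb R/\mathbb Z$ following the orientation.

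Each vertex $v$ of a graph now carries a genus $h(v)\le g$ and an ordering of its half-edges. Vertices and half-edges have names of $O(\log g)$ bits. A graph $H$ defines a surface $\Sigma_H$: take a copy $S_v$ of $S_{h(v),\deg v}$ for each vertex, and glue along the edges by $t\mapsto-t$. We allow an unmatched half-edge, called a *leg*. It gives a boundary circle, whose parametrization all our homeomorphisms respect.

A *procedure* takes as input a graph $H$, possibly with auxiliary data. It produces a graph $H'$ and an orientation-preserving homeomorphism $\phi:\Sigma_H\to\Sigma_{H'}$. A vertex $v$ *reaches* a vertex $w$ of $H'$ if $\phi$ sends some interior point of $S_v$ to the interior of $S_w$. The *view* of $v$ consists of the names of the vertices it reaches, together with the partial maps that $\phi$ induces between the interiors of the corresponding models. These are actual maps, not isotopy classes.

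A procedure has *spread* $s$ if each vertex reaches at most $s$ vertices. It has *cost* $b$ if at most $e^b$ different views occur, over all inputs and all vertices.

In a composition of two procedures, the view of $v$ is determined, by continuity, by its first view and the second views of the vertices it reaches. Hence, if $k$ procedures have costs $b_1,\dots,b_k$ and the composition of the first $i$ has spread $s_i$, the whole composition has cost
$$b_1+s_1b_2+\dots+s_{k-1}b_k.\tag{1}$$
Spreads at worst multiply. In particular, composing a bounded number of procedures of small cost and spread gives another such procedure. We use two kinds of elementary procedures.

**Merging and splitting.** Partition the vertices into groups. In each group choose a set of edges that connects it, and contract these edges. The new vertex gets the genus of the surface glued from the group along the chosen edges. Identify this surface with its model by a homeomorphism that respects the boundary parametrizations and is fixed once for each combinatorial situation.

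If the groups have small volume, this *merging* has small cost and spread $1$. Renaming vertices and reordering half-edges are special cases. The inverse operation, *splitting*, also has small cost, and its spread is the size of the largest group.

**Waves.** A *route* consists of a half-edge at a vertex $v_0$, called its *token*, and a walk $v_0,v_1,\dots,v_k$ along specified edges, with $k\ge1$. A *wave* is a set of routes with distinct tokens such that:

* no walk uses an edge containing a token;
* of any two consecutive edges of a walk, at least one is traversed only once in the whole wave.

Performing the wave reattaches each token to the last vertex of its walk.

**Lemma 3.1.** *A wave is realized by a homeomorphism under which a vertex $v$ reaches only itself and vertices that follow $v$ on some walk. If the degrees, the lengths of the walks and the numbers of walks through each vertex are small, then so are the cost and the spread.*

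*Proof.* Cut along the edges containing tokens, so that each token becomes a hole. We draw disjoint arcs that start at these holes, follow the walks, and end at interior points.

On the circle of each edge, place the crossing points evenly, ordered by token name and step number. In each $S_v$, draw the required segments one at a time. Every segment has an end in the interior, or an end on a circle carrying no other endpoint. Cutting along it therefore leaves the surface connected, and the next segment can be drawn.

Thicken the arcs into disjoint strips, each containing its hole and meeting the circles in standard intervals. Parametrize the strip of a walk $v_0,\dots,v_k$ by $[0,k+1]\times[0,1]$, with the successive unit squares lying in $S_{v_0},\dots,S_{v_k}$ and the hole in a standard position. Push the hole from the first square to the last by a homeomorphism of the rectangle that depends only on $k$, fixes the boundary, and never decreases the first coordinate. Then reglue, and identify the new pieces with their models. This proves the first assertion.

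All choices in $S_w$ can be made as a function of the name, genus and half-edges of $w$ and of the routes through $w$. The view of $v$ is determined by these data for $v$ and for the vertices on the walks through $v$. Under the hypotheses, this is a small number of bits. ∎

### 3.2. A routing network

Let $T$ be the largest power of $4$ not exceeding $(\log g)^{1/8}$, and set
$$d=\big\lceil e^{(\log\log g)^2}\big\rceil,\qquad D=\lceil g^{2/T}\rceil,\qquad \Delta=2Dd^{11}.$$
These numbers are small.

**Lemma 3.2.** *For $g^\varepsilon\le\nu\le g$ there is a graph $W_\nu$ on $[\nu]$, with $D$ loops and at most $D$ other edges at each vertex, that has the following property. Let $H$ be a graph on $[\nu]$ containing $W_\nu$, and give a destination vertex to each end of each edge outside $W_\nu$. Suppose that every vertex carries at most $\Delta$ of these ends and is the destination of at most $\Delta$. Then a procedure of small cost and spread moves all these ends to their destinations.*

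*Proof.* **The network.** Put $B=T^4$ and $m=d^{12}$. A *lamp* is an element of $[B]\times\mathbb Z_T$. An *address* is a function from the lamps to $[q]$, where $q$ is the largest integer such that
$$(T+1)T^Bq^{BT}\le\nu .$$
Then $q^B\le g^{1/T}$. Since $\nu\ge g^\varepsilon$, we also have $q\ge BT$, so $(q+1)^{BT}\le eq^{BT}$.

Identify some of the vertices with the triples $(x,y,z)$, where $x\in\{0,\dots,T\}$, $y\in\mathbb Z_T^B$ and $z$ is an address. Such a vertex has address $z$. Give addresses to the remaining vertices so that each address belongs to at most $3(T+1)T^B$ vertices in total.

The graph $W_\nu$ has $D$ loops at each vertex, and an edge between any two distinct vertices whose addresses differ in at most $B$ lamps. The number of neighbours of a vertex is at most $3(T+1)T^B(BTq)^B$. This is at most $D$, because $T^5\log T=o(\log g)$.

**Directions.** We will choose vectors $\sigma_1,\dots,\sigma_m\in\{\pm1\}^B$. A *pattern* is a sequence of *runs* $(c_1,\ell_1),\dots,(c_r,\ell_r)$, with $c_1<\dots<c_r$ in $[m]$, $\ell_i\ge1$ and $\sum\ell_i\le T$. There are at most $(m+1)^T$ patterns.

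A pattern describes a walk in $\mathbb Z_T^B$ that makes $\ell_1$ steps $\sigma_{c_1}$, then $\ell_2$ steps $\sigma_{c_2}$, and so on. It *touches* the lamps $(b,y_b)$, for $b\in[B]$ and $y$ on the walk. The number of touched lamps does not depend on the starting point.

**Claim.** *The vectors can be chosen so that every pattern touches at most $B(4\sqrt V+2)$ lamps, where $V=\sum\ell_i^2$.*

*Proof of the claim.* Choose all signs independently and uniformly, and fix a pattern. For a given $b$, the number of touched lamps $(b,\cdot)$ is at most
$$1+2\max_j\Big|\sum_{i\le j}\ell_i\sigma_{c_i,b}\Big|.$$
By Doob's $L^2$ inequality, its mean is at most $1+4\sqrt V$. These $B$ numbers are independent and lie in $[0,T]$. By Hoeffding's inequality, their sum exceeds its mean by $B$ with probability at most $e^{-2B/T^2}=e^{-2T^2}$. A union bound concludes, since $\log(m+1)=o(T)$. ∎

**The routes.** The tokens are the ends to be moved. Each token independently chooses a uniform $c\in[m]$, a uniform $y\in\mathbb Z_T^B$ and a uniform address $z^*$. Let $z^0$ be the address of its current vertex. A first wave, with walks of one edge, brings it to $(0,y,z^0)$ if it is not already there.

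Next comes a *phase* of $m$ successive waves. In wave number $c$, the token travels through the vertices
$$(x,\ y+x\sigma_c,\ z^x),\qquad x=0,\dots,T.$$
Here $z^x$ is obtained from $z^{x-1}$ by resetting the $B$ lamps $(b,y_b+x\sigma_{c,b})$ to their values in $z^*$. Every lamp is reset exactly once, so the token arrives at $(T,y,z^*)$.

A wave with walks of one edge then takes it to $(0,y,z^*)$. A second phase changes $z^*$ into the address of its destination in the same way. A last wave, with walks of at most one edge, delivers it.

Fix a wave $c$ of the first phase and a vertex $(x,y',z)$. A token can visit this vertex only if $z^0$ agrees with $z$ on the lamps that have not yet been reset. This leaves $q^{Bx}$ possible addresses $z^0$. A token with such an address makes the visit with probability $1/(mT^Bq^{Bx})$. The expected number of visitors is thus at most $3(T+1)\Delta/m\le D/2$. The same holds in the second phase, using destinations instead of sources.

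By Chernoff's inequality and a union bound, we can fix the choices so that in each wave of either phase, at most $D$ walks visit any vertex. At each intermediate vertex, let each visiting walk go around a loop of its own. The routes then satisfy the definition of a wave. Degrees stay small throughout, so by Lemma 3.1 each individual wave has small cost and spread.

**The spread of a phase.** Vertices that are not triples reach only themselves. By Lemma 3.1, any vertex reached from a triple $v$ during a phase is the end of a chain of subwalks starting at $v$, taken from waves $c_1<\dots<c_r$. Let $\ell_i\ge1$ be the increase of $x$ along the $i$th subwalk. This gives a pattern, which determines the coordinates $x$ and $y$ all along the chain. We fix the pattern and count the possible ends.

Let $L\in[\sqrt T,T]$ be a power of two, and call a run *long* if $\ell_i>L$. There are $k\le\sqrt T$ long runs. Each multiplies the number of possible positions by at most $D$, since at most $D$ walks of its wave pass through a given vertex.

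The other runs form at most $k+1$ groups of consecutive runs. Let $V_j$ be the sum of the $\ell_i^2$ over the $j$th group. Along a group, only touched lamps can change. By the claim, the group multiplies the number of positions by at most
$$q^{B(4\sqrt{V_j}+2)}\le g^{(4\sqrt{V_j}+2)/T}.$$
Moreover,
$$\sum_j\sqrt{V_j}\ \le\ \frac12\sum_j\Big(L+\frac{V_j}L\Big)\ \le\ \frac12\Big(L+\sum_i\min\big(L,\ \ell_i^2/L\big)\Big).$$
Summing over powers of two gives $\sum_L\min(L,\ell^2/L)\le4\ell$. So the right-hand sides add up to at most $3T$ over all allowed $L$. There are more than $\frac12\log_2T$ allowed values, and therefore one of them gives $\sum_j\sqrt{V_j}\le6T/\log_2T$.

Choose such an $L$ for each pattern. It follows that every initial segment of a phase has spread at most
$$(m+1)^T\,D^{\sqrt T}\,g^{24/\log_2T+4/\sqrt T}.$$
This is small, since $\log T=\Theta(\log\log g)$. By (1), a phase also has small cost. The whole procedure consists of two phases and three further waves, which proves the lemma. ∎

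### 3.3. Realizing pants decompositions

We first treat expanders, in which the network can be installed.

**Lemma 3.3.** *Let $H$ be an expander with at most $3g$ edges, degrees at most $d$ and vertices of genus zero, to which one leg is added. A procedure of small cost maps $\Sigma_H$ onto a model $S_{h,1}$.*

*Proof.* If $H$ has fewer than $2Dd^{10}g^\varepsilon$ vertices, a single merging suffices. Otherwise, cut a rooted spanning tree into subtrees having between $Dd^9$ and $(d+1)Dd^9$ vertices. To do so, repeatedly remove a lowest vertex with at least $Dd^9$ descendants (itself included), together with these descendants. Attach the final remainder to an adjacent part.

Contract these subtrees. The new graph has $\nu$ vertices, with $g^\varepsilon\le\nu\le g$, all of genus zero and degree at most $\Delta$. Name them by $[\nu]$, with the leg at vertex $1$. Every set $U$ of at most $\nu/2$ vertices is left by at least $\Phi Dd^9|U|$ edges.

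Consider the random walk that takes each incident non-loop edge with probability $1/(2\Delta)$, and otherwise stays put. The mixing bound applies with $\varphi=\Phi/(4d^2)$. After $t=d^5$ or more steps, all transition probabilities therefore lie in $[1/(2\nu),3/(2\nu)]$.

Create a *demand* $uv$ for each non-loop edge $uv$ of $W_\nu$. For each loop at $v$, create two demands between $v$ and $v+1$ modulo $\nu$. Each vertex is an end of at most $5D$ demands. For each demand $uv$, independently take a walk of $2t$ steps from $u$, conditioned to end at $v$.

The law of the first half of this walk has density at most $3$ with respect to the unconditioned walk from $u$. The same holds for the reversed second half, from $v$. Unconditioned walks of $t$ steps, one from each vertex, traverse a given edge $t/\Delta$ times in expectation. So our walks traverse it at most $15Dt/\Delta$ times in expectation.

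For a fixed demand, the probabilities that its walk shares an edge with each of the other walks thus add up to at most $30Dt^2/\Delta=15/d\le1/8$. By the local lemma, the demands can be joined by edge-disjoint paths of length at most $2t$.

Each edge of $W_\nu$ is now represented by a trail, where for a loop we concatenate its two paths. Slide the far end of the first edge of each trail along the rest of that trail. This is a wave of small cost and spread, after which the graph contains $W_\nu$.

Number the other edges $1,\dots,M'$, where $M'\le\nu\Delta/2$. Use Lemma 3.2 to send both ends of the $j$th edge to the vertex $j$ modulo $\nu$. After reordering and renaming half-edges, the graph depends only on $(\nu,M')$. Finish with a homeomorphism to the model that is fixed once for each such pair. This last step has cost $O(\log g)$. ∎

Call a graph $H$ *admissible* if $\Sigma_H$ is closed of genus $g$, all degrees are at most $d$, and $H$ has a spanning tree of maximum degree at most $3$.

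**Lemma 3.4.** *A procedure of small cost and spread $O(\log^3g)$ turns any admissible graph with $M$ edges, where $d/2<M\le3g$, into an admissible graph with $O(M\log g/d)$ edges.*

*Proof.* Start with each vertex in its own group. Unite two groups that are adjacent in the contracted spanning tree whenever one of them has tree degree at most $2$ and their total volume is at most $d$. Tree degrees remain at most $3$.

When this stops there are $\nu\ge2$ groups, and at least half of them have tree degree at most $2$. Each of those has, together with a tree neighbour, volume more than $d$. Any group appears in at most four of these pairs, so $\nu d/2\le8M$. Merge each group along all of its internal edges. We obtain a loopless admissible graph with $\nu\le16M/d$ vertices.

Partition its non-tree edges into expanders $H_i$ by Lemma 2.1. Split each vertex $v$ into a *central* vertex $v$, which keeps the genus and the tree edges, and one vertex $v_i$ of genus zero for each $H_i$ containing $v$. The vertex $v_i$ carries the edges of $H_i$ at $v$, and is joined to $v$ by a new edge, called a *rung*.

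Choose a breadth-first spanning tree in each $H_i$. Perform one wave for each depth, from the largest down to $1$. If $v_i$ has that depth and has parent $u_i$, slide the end of its rung from $v_i$ to $u_i$, and then along the rung of $u_i$ to the central vertex $u$. This is a wave, because each edge $v_iu_i$ is used once.

Each $H_i$ is now attached to the rest only by the rung at its root. Apply Lemma 3.3 to it, with this rung as the leg. Then merge the resulting vertex into the adjacent central vertex.

During the waves, an original vertex $v$ reaches only copies of itself and of its ancestors in the breadth-first trees, since central vertices occur only at the ends of walks. There are $O(\log^3g)$ such vertices. Afterwards each $H_i$ goes into a single vertex. The spread is thus $O(\log^3g)$, and the cost is small by (1).

Apart from the genera of its vertices, the final graph is isomorphic to the union of the spanning tree and the breadth-first trees. It is admissible and has $O(\nu\log g)$ edges. ∎

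**Lemma 3.5.** *We have $N(g)\le\exp\big(g^{O(1/\log\log g)}\big)$.*

*Proof.* The dual graph of a pants decomposition, with all vertices of genus zero, is admissible. Apply Lemma 3.4 until at most $d/2$ edges remain, then merge everything into $S_{g,0}=\Sigma_g$.

Each application divides the number of edges by at least $\sqrt d$, so there are $O(\log g/(\log\log g)^2)$ applications. The accumulated spread is at most
$$(\log g)^{O(\log g/(\log\log g)^2)}=g^{O(\varepsilon)}.$$
By (1), the total cost $b$ is small. Thus, over all types of pants decompositions, the pairs of pants are sent to $\Sigma_g$ by at most $e^b$ different maps. The images of their boundary circles form a universal family of at most $3e^b$ curves. ∎

## 4. Lower bound

In this section $\lambda=\log g$. The parameters $n$ and $K$ always satisfy $g\le n\le g^2$ and $1\le K\le g$.

### 4.1. Strand systems

A *frame* is a finite set of oriented triangles, some of whose sides are glued in pairs by orientation-reversing maps. The other sides are *free*. Each triangle has a marked interior point, its *centre*. The *terminals* are the centres and the free sides.

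A *corner arc* joins two sides of a triangle and separates their common corner from the centre. A *radius* joins the centre to a side. A *strand* is a simple path between two terminals, possibly equal, that is made of corner arcs and radii and has no centre in its interior. A *strand system* is a finite set of strands, disjoint except at centres, with at most one radius to each side of each triangle.

The *length* of a strand is the number of distinct sides it meets. The *load* of a side is the number of distinct strands meeting it. The *weight* of a system is the sum of the lengths, or equivalently of the loads. None of these counts multiplicities. The *outcome* of a system is the set of pairs of terminals joined by a strand.

Consider the systems with at most $6n$ strands and weight at most $nK$ on a fixed frame with at most $n$ triangles. Let $F(n,K)$ be the binary logarithm of the number of their outcomes, maximized over the frame. Define $F^*(n,K)$ in the same way, with the additional condition that all loads are at most $K\lambda$. Both functions are nondecreasing in each variable.

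We bound them by encoding outcomes, and begin with two observations.

**(a)** *For strands of total length $w$, their sets of sides and their terminals can be encoded in $O(n+w)$ bits.* Call two sides adjacent if they are glued or belong to the same triangle. The sides met by a strand form a connected set in this graph, which has degree at most $3$. We give the multiset of starting sides in $O(n)$ bits, followed by a depth-first traversal of each set and the positions of its two terminals. In particular, $F(n,K)=O(nK)$.

**(b)** *At a cost of $O(n)$ bits, we may assume that all lengths are at most $K\lambda$.* Indeed, at most $n/\lambda$ strands are longer. We list their terminals and delete them.

**Cutting along strands.** Let $A$ be a subset of the strands. The corner arcs of $A$ cut each triangle into a *central region*, which contains the centre, and *bands*. The central region meets each side $s$ in an interval $J_s$. If a radius of $A$ ends on $s$, it divides $J_s$ into two *split ports*. Otherwise $J_s$ is a single *port*.

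Leaving a central region through a port and following consecutive bands, we arrive at another port or at a free side. We call this passage a *ribbon*. If a ribbon contains a band, a corner arc bounding that band continues along the neighbouring bands. So a single strand of $A$ *borders* the entire ribbon, and meets every side that the ribbon meets.

We build a new frame. Its triangles are the central regions, with their bounding corner arcs collapsed to points, and one extra triangle for each radius of $A$. The extra triangle is glued to $J_s$, and its other two sides represent the two split ports. Ports joined by a ribbon are glued, and the remaining ports are free. The new frame has at most $n+2|A|$ triangles.

The strands outside $A$ that meet a central region form a strand system on the new frame: we omit their passages through bands, and let them cross the extra triangles as corner arcs. Any other strand outside $A$ runs only through bands, alongside a strand of $A$ with the same terminals.

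The *record* of the cut consists of the terminals of the strands of $A$, the sides with split ports, and the far end of the ribbon of each port. The record determines the new frame. Together with the outcome of the new system, it determines the original outcome.

**Lemma 4.1.** *Put each strand in $A$ independently with probability $p$. The new system has expected weight $O(n/p)$, and with probability $1-o(1)$ all its loads are $O(\lambda/p)$.*

*Proof.* On a side $s$, choose a point separating the corner arcs of its two corners, taking the end of the radius if there is one. Move from this point towards either corner, and list the distinct strands in order of first appearance. This list does not depend on $A$, and $J_s$ stops at its first member in $A$.

The number of earlier members is at least $j$ with probability at most $(1-p)^j$. The load of $J_s$ is at most one plus two such numbers. It also bounds the loads of the sides of the extra triangle, if there is one. Summing the means gives the first assertion. A union bound with $j=\lceil3\lambda/p\rceil$ gives the second. ∎

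### 4.2. Counting outcomes

The next lemma gives two recursions. The first halves $K$, while the second essentially takes its square root.

**Lemma 4.2.** *There is a constant $K_0$ such that, with $n'=n(1+O(K^{-1/2}))$,*
$$F(n,K)\le F^*(n',K/2)+O(n\log(K\lambda))\qquad\text{for }K\ge K_0,\tag{2}$$
$$F^*(n,K)\le2F(n',\lambda\sqrt K)+O(n\log K)\qquad\text{for }K\ge\lambda^4.\tag{3}$$

*Proof.* By (b), we assume that all lengths are at most $K\lambda$. Ribbons without bands can be recorded in $O(n)$ bits in total, so we consider only the others.

*Proof of (2).* Sample $A$ with $p=K_0/K$, where $K_0$ is a large constant. By Lemma 4.1 and Markov's inequality, we can choose $A$ so that:

* $|A|=O(n/K)$, and the total length of $A$ is $O(n)$;
* the new system has weight at most $nK/2$ and loads at most $K\lambda/2$.

Given the record, the new outcome takes $F^*(n',K/2)$ bits. To encode the record, first give the sides and terminals of the strands of $A$ by (a), and mark the sides with split ports. For each port, name a strand bordering its ribbon among the strands of $A$ meeting its side. All this takes $O(n)$ bits, since the total length of $A$ is $O(n)$. The far end of each ribbon lies on a side met by the named strand, so it takes $O(\log(K\lambda))$ further bits.

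*Proof of (3).* Sample $A$ with $p=1/\sqrt{K\lambda}$. Independently, declare each glued pair of sides a *hub* with probability $p$.

For each ribbon that has a band and no split port, draw its *core*. This path runs through the middle of the bands, and at each end that is a port it continues by a radius to the centre. The cores form a strand system of their own, with at most $3n$ strands.

Unglue the hubs. Of each core that gets cut, keep only the first and last pieces. We obtain the *truncated system*, which has at most $6n$ strands and lives on the unglued frame. Starting from an end of a core, the expected number of distinct glued pairs met up to the first hub is at most $1/p$. So the truncated system has expected weight $O(n/p)$.

The expected number of pairs consisting of a strand of $A$ and a hub that it meets is at most $p^2nK=n/\lambda$. By Markov's inequality, we can therefore choose $A$ and the hubs so that:

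* there are $O(n/\lambda)$ such pairs, and $|A|=O(pn)$;
* both the truncated system and the new system have weight $O(n/p)$, which is at most $n\lambda\sqrt K$.

In $O(n)$ bits, write down the set of hubs, the pairs above, the terminals of the strands of $A$, and the split ports with the far ends of their ribbons. Then give the outcome of the truncated system, in $F(n,\lambda\sqrt K)$ bits.

These data determine a graph $Z$ whose vertices are the original terminals, the hubs and the strands of $A$. Its edges are the listed strand–hub pairs and the pairs in the truncated outcome, where each unglued side is identified with its hub.

The two ends of a piece of a core lie at sides met by a common strand of $A$. As loads and lengths are at most $K\lambda$, the degrees in $Z$ are $O(K^2\lambda^2)$. Moreover, the two terminals of a core are at distance at most $4$ in $Z$. If the core was not cut, they are adjacent or equal. Otherwise they are connected through its first hub, a bordering strand, and its last hub.

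The far end of each remaining ribbon is thus one of $K^{O(1)}$ known candidates, and $O(n\log K)$ bits complete the record. The outcome of the new system takes $F(n',\lambda\sqrt K)$ further bits. ∎

**Lemma 4.3.** *For $\lambda^4\le K\le g$, we have $F(16g,K)=O(g\log K\log\log g)$.*

*Proof.* In all the iterations below, the factors $1+O(K^{-1/2})$ have bounded product, so $n$ remains $O(g)$. Applying (2) $O(\log\lambda)$ times, with $F^*\le F$, and finishing with (a), gives
$$F(n,\lambda^4)=O(n\log^2\lambda).$$

For $K>\lambda^4$, inequalities (2) and (3) give
$$F(n,K)\le2F\big(n(1+O(K^{-1/2})),\ \lambda\sqrt K\big)+O(n\log K).$$
Put $\kappa=\log(K/\lambda^2)$. In this range $\log K\le2\kappa$, and each application halves $\kappa$. We reach $K\le\lambda^4$ after $j$ applications, where $2^j\le\kappa/\log\lambda$ for the initial value of $\kappa$. In particular $j=O(\log\lambda)$.

Each level of the recursion contributes $O(g\kappa)$. The last terms contribute $O(2^jg\log^2\lambda)$. The total is $O(g\kappa\log\lambda)$. ∎

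### 4.3. From strand systems to universal families

Fix a hyperbolic metric on $\Sigma_g$ and represent curves by geodesics. A *crossing pair* of two pants decompositions $P$ and $Q$ is a curve of $P$ and a curve of $Q$ that cross, however many times.

**Lemma 4.4.** *Fix $Q$, and let $\lambda^4\le K\le\sqrt g$. The pants decompositions having at most $gK$ crossing pairs with $Q$ are of at most $\exp(O(g\log K\log\log g))$ types.*

*Proof.* Remove a disc from each pair of pants of $Q$. Triangulate each resulting four-holed sphere with eight triangles, using one vertex on each boundary circle, compatibly along $Q$. This gives a frame with at most $16g$ triangles, depending only on $Q$. Its free sides are the boundaries of the discs.

Let $P$ be as in the statement. Suppose that an open pair of pants of $P$ overlaps a different one of $Q$. Then a boundary curve of one enters the other. It must cross a boundary curve of the other, because an open pair of pants contains no simple closed geodesic. Hence there are $O(gK)$ overlapping pairs of pants.

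All pairs of pants have area $2\pi$, so any $k$ pants of $P$ overlap at least $k$ pants of $Q$. By Hall's theorem, the pants of $P$ can be matched bijectively to overlapping pants of $Q$.

Embed the dual graph of $P$ with each vertex in the corresponding overlap, and each edge inside the pants that it joins. By a homeomorphism preserving each pair of pants of $Q$, send small discs around the vertices to the removed discs. Discard the loops. The other edges become disjoint arcs between distinct free sides, which we put in general position. There are $O(gK)$ pairs consisting of an arc and a side that it meets.

Whenever an arc enters and leaves a triangle through the same side, push an innermost such piece across that side. This reduces the number of intersection points and creates no new arc–side pair. Eventually all pieces join distinct sides. After an isotopy inside each triangle, they are corner arcs.

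We have obtained a strand system of weight $O(gK)$. Its outcome tells which distinct vertices of the dual graph are adjacent. There are at most $3^{3g}$ choices for the edge multiplicities, and the loops are then determined by the degrees. Lemma 4.3 concludes the proof. ∎

The next lemma is a form of [BFMT26, Proposition 12]. We include their argument, simplified for our purposes.

**Lemma 4.5.** *Let $\mathcal P$ be a nonempty set of pants decompositions contained in a family $\Gamma$, and let $\eta=\log|\Gamma|$. There is a $Q\in\mathcal P$ such that at least $e^{-O(g)}|\mathcal P|$ members of $\mathcal P$ have $O(g\eta^2)$ crossing pairs with $Q$.*

*Proof.* Choose $P\in\mathcal P$ uniformly, then choose curves $a_1,a_2,\dots$ of $P$ independently and uniformly. The conditional entropies $\eta_t=H(a_{t+1}\mid a_1,\dots,a_t)$ lie in $[0,\eta]$. So for some integer $0\le t<g/\eta$,
$$I(a_{t+1};a_{t+2}\mid a_1,\dots,a_t)=\eta_t-\eta_{t+1}\le\eta^2/g.$$

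Given a value $\alpha$ of $(a_1,\dots,a_t)$, the decomposition $P$ is uniform in the set $\mathcal P_\alpha$ of members containing these curves. Let $\rho_\alpha$ be the probability that two independent samples from the conditional law of $a_{t+1}$ cross. The curves $a_{t+1}$ and $a_{t+2}$ never cross. By Jensen's inequality, their mutual information given $\alpha$ is therefore at least $-\log(1-\rho_\alpha)\ge\rho_\alpha$.

Thus $\rho_\alpha\le2\eta^2/g$ with probability at least $1/2$. There are at most $e^g$ values of $\alpha$, so one of them satisfies both this bound and $|\mathcal P_\alpha|\ge e^{-g}|\mathcal P|/2$. Two independent members of $\mathcal P_\alpha$ have on average $(3g-3)^2\rho_\alpha=O(g\eta^2)$ crossing pairs. Averaging and Markov's inequality give $Q$. ∎

**Lemma 4.6.** *We have $N(g)\ge\exp\big(g^{\Omega(1/\log\log g)}\big)$.*

*Proof.* Let $\Gamma$ be universal and put $\eta=\log|\Gamma|$. We may assume that $\eta\le g^{1/5}$, since otherwise we are done. Let $\mathcal P$ contain one decomposition of each type, made of curves of $\Gamma$.

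By Lemma 4.5, at least $e^{-O(g)}g^g$ types are represented by decompositions having at most $gK$ crossing pairs with one fixed $Q$, where $K=\max(\lambda^4,C_1\eta^2)$ and $C_1$ is a constant. Lemma 4.4 gives
$$g\log g-O(g)\le O(g\log K\log\log g).$$
Hence $\log K=\Omega(\log g/\log\log g)$. This forces $K=C_1\eta^2$, and so $\eta\ge g^{\Omega(1/\log\log g)}$. ∎

Theorem 1.1 follows from Lemmas 3.5 and 4.6.
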